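# The Rate Loss of Multi-Letter Characterization: The Binary Doubly-Dirty Multiple Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Philosof and Zamir proved that, for the noiseless binary doubly-dirty multiple access channel (MAC) with equal input constraints, the best known single-letter region is strictly smaller than the capacity region. We study the same random binning bound on blocks of $k$ letters, allowing unequal constraints and channel noise. We find the single-letter region in closed form, and show that either it is the capacity region or no finite $k$ gives the capacity region. With equal constraints, the noiseless channel loses $(\log k)/(2k)+O(1/k)$ bits per channel use. Noise multiplies the leading term by the fraction of time during which the users transmit. With unequal constraints the loss is exponentially small in $k$. Outside the time-sharing range, which is empty for the noiseless channel, we relate its exponent to the reliability function of a binary symmetric channel and find the exact transition between the two behaviors.

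**Index terms.** Multiple access channel, dirty paper coding, random binning, linear codes, multi-letter characterization.

## I. Introduction

We study the two-user binary MAC

$$Y=X_1\oplus X_2\oplus S_1\oplus S_2\oplus Z. \tag{1}$$

The interferences $S_1,S_2\sim\text{Bernoulli}(1/2)$ and the noise $Z\sim\text{Bernoulli}(\epsilon)$, $0\le\epsilon<1/2$, are independent and memoryless. User $i$ sees the whole sequence $S_i$ in advance, and the fraction of ones in its codewords is limited to $q_i$. We order the users so that $0<q_1\le q_2\le 1/2$. For $\epsilon=0$ this is the binary doubly-dirty MAC of Philosof and Zamir [1].

Logarithms are to base 2, $H_b$ and $D_b$ denote binary entropy and divergence, and $|x|$ is the Hamming weight. Put

$$q_0=1-2^{-H_b(\epsilon)},\qquad q=\max\{q_1,q_0\},\qquad \tau=q_1/q. \tag{2}$$

The capacity region is the triangle $R_1+R_2\le C$, where

$$C=\tau\,[H_b(q)-H_b(\epsilon)]. \tag{3}$$

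This is the single-user binary dirty paper capacity [2] under the tighter constraint, and $\tau$ is the fraction of time spent transmitting. On the MAC it is achieved by cosets of a common linear code [1], [3], [4]. For $\epsilon=0$ we have $q_0=0$, $\tau=1$ and $C=H_b(q_1)$.

The random binning bound for this channel is Jafar's extension [5] of the Gel'fand–Pinsker formula [6]. Applied to blocks of $k$ letters, it consists of the nonnegative rate pairs with

$$\begin{aligned}
kR_1&\le I(U_1;Y|U_2,T)-I(U_1;S_1|T),\\
kR_2&\le I(U_2;Y|U_1,T)-I(U_2;S_2|T),\\
k(R_1+R_2)&\le I(U_1,U_2;Y|T)-I(U_1;S_1|T)-I(U_2;S_2|T).
\end{aligned}\tag{4}$$

Here $X_i,S_i,Y\in\mathbb Z_2^k$, and the time-sharing variable $T$ is independent of the states. The users choose arbitrary finite-alphabet laws $P(u_i,x_i|s_i,t)$ with $E|X_i|\le kq_i$. Let $R^{(k)}$ be the largest sum rate in this $k$-letter region.

The main result of [1] is that, for $\epsilon=0$ and $q_1=q_2<1/2$, the rate $R^{(1)}$ is the upper concave envelope of $[2H_b(q_1)-1]^+$ and is strictly below $C$. This is a channel coding counterpart of the example of Körner and Marton [7]. Later work extended the linear scheme to general MACs with states and gave further examples where it beats the single-letter bound [8], [9].

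A single-letter bound can improve on blocks, as happens for the Han–Kobayashi region [10] and Marton's region [11]. The result of [1] therefore leaves open whether (4) gives the capacity for some fixed $k$, and if not, how fast it converges. We know of no earlier converse showing a loss for any $k\ge2$. For the noiseless channel our answers are summarized below; Sections II–IV also treat $\epsilon>0$.

| Constraints ($\epsilon=0$) | Loss $C-R^{(k)}$ |
|---|---|
| $q_2=1/2$ | $0$ |
| $q_1=q_2<1/2$ | $\dfrac{\log k}{2k}+O(1/k)$ |
| $q_2-q_1=t\sqrt{q_1(1-q_1)/k}$, $t>0$ | $(\psi(t)+o(1))/k$, with $\psi$ explicit |
| $q_1<q_2<1/2$ | positive for all $k$, and $2^{-\Theta(k)}$ |

The term $(\log k)/(2k)$ also appears as the redundancy of lossy source coding [12], and Ordentlich [13] showed that random linear codes meet the sphere bound for Hamming distortion within a constant. Our direct parts are in the same spirit. Our converses must handle arbitrary auxiliary variables, under which the conditional laws of the states need not be uniform and no code structure is given.

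Section II evaluates $R^{(1)}$. Section III decides when some finite $k$ achieves capacity. Section IV determines the size of the loss, with the converse parts deferred to the appendices.

## II. A Closed Form for the Single-Letter Region

We first remove the auxiliary variables from (4).

**Definition 1.** A *strategy* consists of two independent pairs $(A_1,V_1)$ and $(A_2,V_2)$ of random vectors in $\mathbb Z_2^k$, independent of $Z$. Its value and costs are

$$\Phi=H(A_1)+H(A_2)-H(V_1\oplus V_2\oplus Z)-k,\qquad d_i=E|A_i\oplus V_i|. \tag{5}$$

The *idle* strategy has $A_i=V_i$ uniform, so that $\Phi=d_1=d_2=0$.

**Lemma 1.** *The $k$-letter region is the triangle $R_1+R_2\le R^{(k)}$. The number $kR^{(k)}$ is the maximum average value of a finite mixture of strategies whose average costs are at most $kq_1$ and $kq_2$. It suffices to use strategies in which $V_i$ is a function of $A_i$.*

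*Proof.* ***The converse part*** follows the first step of [1, Lemma 1]. Given $(T,U_1,U_2)$, the pairs $(S_i,S_i\oplus X_i)$ form a strategy. The sum bound in (4) equals

$$H(Y|T)-2k+H(S_1|U_1,T)+H(S_2|U_2,T)-H(Y|U_1,U_2,T).$$

Since $H(Y|T)\le k$, this is at most the average of $\Phi$.

***The direct part.*** Let $T$ select a strategy, and draw its variables independently of the states. Set $U_i=S_i\oplus A_i$ and $X_i=A_i\oplus V_i$. Then $U_i$ is uniform and independent of $(A_i,V_i)$, and $Y=U_1\oplus U_2\oplus V_1\oplus V_2\oplus Z$. For each value of $T$ we have $I(U_i;S_i)=k-H(A_i)$, and the three informations involving $Y$ in (4) all equal $k-H(V_1\oplus V_2\oplus Z)$. So the sum bound is the average of $\Phi$, and the individual bounds are no smaller.

The maximum is attained because the set of triples $(\Phi,d_1,d_2)$ is compact. The last claim is the usual reduction to deterministic encoders [2]. Write $V_i=f_i(A_i)$ with a random map $f_i$ independent of $A_i$. Conditioning on the maps preserves $H(A_i)$ and the average costs, and does not increase $H(V_1\oplus V_2\oplus Z)$. ∎

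**Theorem 1.** *Let $\bar H(x)=H_b(\min\{x,1/2\})$. For all $q_1,q_2$ and $\epsilon$,*

$$R^{(1)}=\sup_{0<\alpha\le1}\alpha\Big[\bar H(q_1/\alpha)+\bar H(q_2/\alpha)-1-H_b(\epsilon)\Big]. \tag{6}$$

*Proof.* ***The direct part.*** With probability $\alpha$ take $V_i=0$ and $A_i\sim\text{Bernoulli}(\min\{q_i/\alpha,1/2\})$. Otherwise stay idle.

***The converse part.*** A map on one bit is either constant or invertible. If $V_2$ is an invertible function of $A_2$, then $H(V_1\oplus V_2\oplus Z)\ge H(A_2)$, so $\Phi\le0$. The same holds with the users exchanged. If both maps are constant, then $\Phi=H_b(d_1)+H_b(d_2)-1-H_b(\epsilon)$. Let $\alpha$ be the probability of this last case, and apply Jensen's inequality to the concave nondecreasing function $\bar H$. ∎

For $\epsilon=0$ and $q_1=q_2$, the optimum has $q_1/\alpha=\max\{q_1,1-1/\sqrt2\}$, which recovers [1, Theorem 2].

## III. The Loss of Every Finite-Letter Characterization

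**Theorem 2.** *If $q_2\ge\tau/2$, then $R^{(1)}=C$. If $q_2<\tau/2$, then $R^{(k)}<C$ for every $k$.*

In particular, the noiseless channel has a loss at every $k$ unless $q_2=1/2$.

For $0<p<1/2$ define

$$\lambda(p)=\log\frac{1-p}{p},\qquad \kappa(p)=\log\frac1{1-p}-H_b(\epsilon).$$

The line $\kappa(p)+\lambda(p)x$ is tangent to $H_b(x)-H_b(\epsilon)$ at $x=p$, and $\kappa(p)\ge0$ exactly when $p\ge q_0$. We write $\lambda=\lambda(q)$ and $\kappa=\kappa(q)$, so that $C=\kappa+\lambda q_1$.

The next lemma is the binary dirty paper converse [2], [6], together with a condition for equality. It is proved in Appendix A.

**Lemma 2.** *Let $0<p<1/2$ and $p\ge q_0$. For any pair $(A,V)$ independent of $Z$, with $X=A\oplus V$,*

$$H(A)-H(V\oplus Z)\le k\kappa(p)+\lambda(p)E|X|. \tag{7}$$

*If equality holds, then at each coordinate $j$ either $X_j=0$ almost surely, or $V_j$ is constant and $P(X_j=1)=p$.*

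*Proof of Theorem 2.* ***The direct part*** is (6) with $\alpha=\tau$.

***The converse part.*** Let $q_2<\tau/2$, so that $q<1/2$. Every strategy satisfies

$$\begin{aligned}
k\kappa+\lambda d_1-\Phi={}&\big[k\kappa+\lambda d_1-H(A_1)+H(V_1\oplus Z)\big]\\
&+\big[H(V_1\oplus V_2\oplus Z)-H(V_1\oplus Z)\big]+\big[k-H(A_2)\big].
\end{aligned}\tag{8}$$

All three brackets are nonnegative, so $R^{(k)}\le C$. Suppose that equality holds. Then the brackets vanish for every strategy in an optimal mixture, and the average of $d_1$ is $kq_1$.

Take such a strategy, and a coordinate $j$ that contributes to $d_1$. By Lemma 2 its contribution is $q$, and $V_{1j}$ is constant. The second bracket equals $I(V_2;V_1\oplus V_2\oplus Z)$, so $V_{2j}$ is independent of $V_{2j}\oplus Z_j$. Since $\epsilon<1/2$, this makes $V_{2j}$ constant. The third bracket shows that $A_2$ is uniform, so coordinate $j$ contributes $1/2$ to $d_2$.

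Thus $d_2\ge d_1/(2q)$. Averaging gives $q_2\ge\tau/2$, a contradiction. ∎

## IV. The Rate Loss as a Function of the Number of Letters

Let $L_k=k(C-R^{(k)})$ be the loss per block, and let $\delta=k(q_2-q_1)$.

**Theorem 3.** *For fixed $q_1=q_2<1/2$,*

$$L_k=\frac{\tau}{2}\log k+O(\log\log k).$$

*If $q_1>q_0$, which always holds when $\epsilon=0$, then $L_k=\frac12\log k+O(1)$.*

To describe nearly equal constraints, let $\varphi$ be the standard normal density, and put

$$\Omega(s,t)=\int_{-\infty}^t e^{sy}\varphi(y)\,dy,\qquad \psi(t)=-\log\min_{s\in\mathbb R}\Omega(s,t)\quad(t>0).$$

**Theorem 4.** *Let $I$ be a compact subinterval of $(q_0,1/2)$.*

*(a) Uniformly over $k\ge1$ and $q_1\le q_2$ in $I$,*

$$L_k=\left[\log\frac{\sqrt k}{1+\delta}\right]^++O(1).$$

*(b) If $q_1\in I$ and $t>0$ are fixed and $\delta=t\sqrt{kq_1(1-q_1)}$, then $L_k\to\psi(t)$.*

For fixed unequal constraints, consider the binary symmetric channel with crossover probability $q_1$. Let $P^*(k,R)$ be the least maximal error probability of a length-$k$ code of rate at least $R$, and let $E(R)=\limsup_k-\frac1k\log P^*(k,R)$ be the reliability function. Let $\underline E(R)$ be the larger of the random coding and expurgated exponents [14].

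**Theorem 5.** *Let $q_0<q_1<q_2<1/2$ and $R=1-H_b(q_2)$. Then*

$$\underline E(R)\le\liminf_k\frac{-\log L_k}{k}\le\limsup_k\frac{-\log L_k}{k}\le\lim_{R'\uparrow R}E(R').$$

*In particular, if $q_2\le\sqrt{q_1}/(\sqrt{q_1}+\sqrt{1-q_1})$, then $L_k=2^{-kD_b(q_2\|q_1)+o(k)}$.*

The last statement follows from the first. In that range $R$ is at least the critical rate, so the random coding exponent equals the sphere-packing exponent $D_b(q_2\|q_1)$, which is a continuous upper bound on $E$ [14].

These results have a common interpretation. By (5), random binning pays for any nonuniformity of $A_i$. With equal constraints this pushes each input onto $O(1)$ Hamming spheres, whereas a Bernoulli input occupies about $\sqrt k$ of them. If user 2 can spend $\delta$ more ones per block, then user 1 can occupy about $1+\delta$ spheres.

*Proof of Theorems 3–5.* ***The direct parts.*** Let $M$ be an $m\times k$ binary matrix of rank $r$, and let $X_i$ have law $P_i$. Take $V_i$ uniform on the kernel of $M$ and $A_i=V_i\oplus X_i$, with $V_1,V_2,X_1,X_2$ independent. Then $d_i=E|X_i|$ and

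$$\Phi=H(MX_1)+H(MX_2)-r-H(MZ),\qquad H(MZ)\le kH_b(\epsilon). \tag{9}$$

Let $M$ be uniformly random, and use it as the time-sharing variable. Two distinct vectors have the same syndrome with probability $2^{-m}$. As in universal hashing [15], Jensen's inequality gives $H(MX_i|M)\ge-E\log(P_i(X_i)+2^{-m})$. Hence, whenever $E|X_i|\le kq_i$,

$$kR^{(k)}\ge H(X_1)-kH_b(\epsilon)-E\log\Big(1+\frac{2^{-m}}{P_1(X_1)}\Big)-E\log\big(1+2^mP_2(X_2)\big). \tag{10}$$

*Theorem 4(a).* We may assume that $k$ is large and, by decreasing $q_2$, that $\delta\le\sqrt k$. Put $w_i=\lfloor kq_i\rfloor$, $a=\lfloor\delta/2\rfloor$ and $m=\lfloor\log\binom{k}{w_2}\rfloor$. Let $X_2$ be uniform on the vectors of weight $w_2$. Let the weight of $X_1$ be uniform on $\{w_1-a,\dots,w_1+a\}$, and let $X_1$ be uniform given its weight.

For $j\le w_2$, the ratio $\binom{k}{j-1}/\binom kj$ is at most a constant $\rho<1$ depending on $I$. Since $w_2-w_1\ge2a$,

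$$2^mP_2(X_2)\le1,\qquad 2^{-m}/P_1(X_1)\le2(2a+1)\rho^a=O(1).$$

Stirling's formula and $a^2\le k$ give

$$H(X_1)=kH_b(q_1)-\tfrac12\log k+\log(2a+1)+O(1).$$

Substitution in (10) proves the direct part.

*Theorem 3.* The preceding evaluation of (10) does not use $q_1>q_0$. Use it with both constraints equal to $q$ for a fraction $\tau$ of the time, and stay idle otherwise. This gives $L_k\le\frac\tau2\log k+O(1)$.

*Theorem 4(b).* Fix $0<t'<t$. Let $Q$ be the i.i.d. Bernoulli$(q_1)$ law, and put $\sigma=\sqrt{kq_1(1-q_1)}$ and $y(x)=(|x|-kq_1)/\sigma$. By the central limit theorem and uniform integrability, the convex functions

$$\Omega_k(s)=\sum_{x:\,y(x)\le t'}Q(x)e^{sy(x)}$$

converge pointwise to $\Omega(s,t')$. The limit tends to infinity as $s\to\pm\infty$. Hence, for large $k$, the minimizers $s_k$ exist and are bounded, and $-\log\Omega_k(s_k)\to\psi(t')$.

Set $P_1(x)=Q(x)e^{s_ky(x)}/\Omega_k(s_k)$ on $\{y(x)\le t'\}$. Since $\Omega_k'(s_k)=0$, we have $E|X_1|=kq_1$. Therefore

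$$H(X_1)=kH_b(q_1)-\psi(t')+o(1),\qquad -\log P_1(X_1)\le kH_b(q_1)+\lambda t'\sigma+O(1).$$

Keep $X_2$ as above, and take

$$m=\Big\lfloor\log\binom{k}{w_2}-\log k\Big\rfloor=kH_b(q_1)+\lambda t\sigma-O(\log k).$$

The last two terms of (10) tend to zero, so $\limsup L_k\le\psi(t')$. Now let $t'\uparrow t$.

*Theorem 5.* Fix a small $\gamma>0$ and put $m=\lfloor kH_b(q_2-\gamma)\rfloor$. Condition $M$ on its kernel having minimum distance greater than $k(q_2-2\gamma)$. By the union bound, this event has probability tending to one. Let $X_1\sim Q$, and let $X_2$ be a minimum-weight vector of a uniformly chosen coset. Then $H(MX_2)=r$.

Consider the ball $\mathcal B$ of radius $k(q_2-\gamma/2)$ and a fixed $z\notin\mathcal B$. Before conditioning, the events $Mx=Mz$, $x\in\mathcal B$, are pairwise independent. By Chebyshev's inequality, none of them occurs with probability at most $2^m/\#\mathcal B\to0$. So $E|X_2|\le kq_2$ for large $k$.

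By (9) and Fano's inequality,

$$L_k\le H(X_1|MX_1,M)\le H_b(P_e)+kP_e,$$

where $P_e$ is the average error probability of minimum-weight syndrome decoding. For large $k$, the union bound and the Bhattacharyya bound give

$$P_e\le2E\min\Big\{1,\,2^{-m}\sum_{j\le|X_1|}\binom kj\Big\},\qquad P_e\le2\sum_{j>k(q_2-2\gamma)}2^{-m}\binom kj\big(4q_1(1-q_1)\big)^{j/2}.$$

These are the standard bounds for random linear codes [16]. As $\gamma\to0$, their exponents tend to the random coding and expurgated exponents at rate $R$.

***The converse parts*** of Theorems 4, 3 and 5 are proved in Appendices B, C and D, respectively. ∎

The last construction also works at $q_1=q_0>0$. Time-sharing it with the idle strategy shows that $L_k$ is exponentially small for all fixed $q_1<q_2$.

## V. Summary

For the binary doubly-dirty MAC, finite blocks never close a gap left by the single-letter random binning bound. With equal constraints below $1/2$, the $k$-letter loss is asymptotic to $\tau(\log k)/(2k)$ at every noise level. With unequal constraints it is exponentially small.

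Three refinements remain open. We have not identified the $O(1)$ term of $L_k$ for equal constraints. Theorem 5 leaves a gap at the rates where the classical bounds on the reliability function do not meet. For the noisy channel with $q_1\le q_0$, we have not removed the $\log\log k$ error or determined the exponent for unequal constraints.

## Appendix A. Proof of Lemma 2

First let $\epsilon=0$. Then

$$H(A)-H(V)=H(X|V)-H(V|A)\le\sum_jH(X_j)\le k\kappa(p)+\lambda(p)E|X|.$$

At equality, $X$ is i.i.d. Bernoulli$(p)$ and independent of $V$, and $V$ is a function of $A$. Since $X$ has full support, $V$ is constant.

Next let $\epsilon>0$ and $k=1$. As in Lemma 1, write $V=f(A)$ with a random map $f$. For a constant map, (7) is the tangent bound, with equality only if $P(X=1)=p$. For an invertible map, the left side is at most zero, and equality in (7) requires $f$ to be the identity and $A$ to be uniform. Concavity of entropy gives (7) for the mixture. By strict concavity, equality also requires all the maps to give the same law of $V$. So they are all the identity, or all the same constant.

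For general $k$, put $B=V\oplus Z$ and $O_j=(B_1,\dots,B_{j-1},A_{j+1},\dots,A_k)$. The Csiszár sum identity, as used in [6], reads

$$H(A)-H(B)=\sum_j\big[H(A_j|O_j)-H(V_j\oplus Z_j|O_j)\big]. \tag{11}$$

Since $Z_j$ is independent of $(A_j,V_j,O_j)$, the case $k=1$ applies given each value of $O_j$. This proves (7).

At equality, one of the two alternatives holds for $(A_k,V_k)$ given each value of $O_k=(B_1,\dots,B_{k-1})$. Because $\epsilon>0$, this conditioning does not change the support of $(A_k,V_k)$. So the same alternative holds for all values, with the same constant. Any coordinate can be placed last. ∎

## Appendix B. Proof of the Converse Part of Theorem 4

Call a pair $(A,V)$ *monotone* if $V=f(A)$ and every cell

$$\mathcal A_v=\{x:f(v\oplus x)=v\}$$

is a down-set, that is, closed under changing ones to zeros.

**Lemma 3.** *Let $N$ be independent of $(A,V)$, and let $\mu>0$. One can replace $V$ so that the pair becomes monotone, without increasing $H(V\oplus N)+\mu E|A\oplus V|$.*

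*Proof.* Let $\pi$ be the law of $V\oplus N$, and put $\omega(v)=-E\log\pi(v\oplus N)$. Let $f(a)$ be the first minimizer, in a fixed order, of $\omega(v)+\mu|a\oplus v|$. Since $H(V\oplus N)=E\omega(V)$ and $H(f(A)\oplus N)\le E\omega(f(A))$, the objective does not increase.

Suppose that $f(v\oplus x)=v$ and $x'\le x$ coordinatewise. For every $u$,

$$\omega(u)+\mu|v\oplus x'\oplus u|\ge\omega(u)+\mu|v\oplus x\oplus u|-\mu(|x|-|x'|)\ge\omega(v)+\mu|x'|.$$

Equality throughout makes $u$ a minimizer at $v\oplus x$, so $u$ does not precede $v$. Hence $f(v\oplus x')=v$. ∎

For a monotone pair, let $X=A\oplus V\in\mathcal A_V$ and $\Gamma=H(V\oplus Z)-H(V)$. The cell sizes sum to $2^k$, so

$$H(A)=H(V)+H(X|V),\qquad H(V)+E\log\#\mathcal A_V\le k. \tag{12}$$

Put $\theta_0=q_0/(1-q_0)$ and $W(\mathcal A)=\sum_{x\in\mathcal A}\theta_0^{|x|}$, with $0^0=1$. Then

$$\Gamma\ge E\log W(\mathcal A_V). \tag{13}$$

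For $\epsilon=0$ both sides vanish. For $\epsilon>0$, apply (7) with $p=q_0$ to the pair $(V\oplus X',V)$, where $X'$ has conditional law proportional to $\theta_0^{|x|}$ on $\mathcal A_V$.

Fix $\mu>0$ and $0<\eta<1$, and write $\beta=1-\eta$. Define

$$g(\eta)=\max_{(A,V)}\Big\{\beta\big[H(A)-H(V\oplus Z)-\mu E|A\oplus V|\big]-\eta\big[k-H(A)\big]\Big\},$$

$$F(\mathcal A)=(\#\mathcal A)^{-\eta}\sum_{x\in\mathcal A}2^{-\beta\mu|x|}.$$

Let $N_j$ denote the number of vectors of weight $j$ in $\mathcal A$. The next lemma is a sphere bound with a power mean, in the spirit of Arimoto's converse [17].

**Lemma 4.** *We have*

$$kR^{(k)}\le g(\eta)+g(1-\eta)+\mu(kq_1+\eta\delta), \tag{14}$$

$$g(\eta)\le\max_{\text{monotone pairs}}\big\{E\log F(\mathcal A_V)-\beta\Gamma\big\}. \tag{15}$$

*For every nonempty $\mathcal A$ and every $\xi>0$,*

$$F(\mathcal A)\le\xi^\beta+\xi^{-\eta}\sup_{u\in\mathbb R}\sum_{j\le u}N_j2^{-\mu j}\,2^{-\eta\mu(u-j)}. \tag{16}$$

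*Proof.* For (14), substitute

$$H(V_1\oplus V_2\oplus Z)\ge\beta H(V_1\oplus Z)+\eta H(V_2\oplus Z)$$

in (5), and average over the mixture.

For (15), Lemma 3 lets us assume that the pair is monotone. By (12), the objective is at most

$$H(X|V)-\beta\mu E|X|-\eta E\log\#\mathcal A_V-\beta\Gamma.$$

In each cell, apply the Gibbs inequality $H(X)-\beta\mu E|X|\le\log\sum_x2^{-\beta\mu|x|}$.

For (16), choose $u$ so that $\#\mathcal A\cdot2^{-\mu u}=\xi$. The vectors of weight greater than $u$ contribute at most $\xi^\beta$ to $F(\mathcal A)$. Each vector of weight $j\le u$ contributes $\xi^{-\eta}2^{-\mu j}2^{-\eta\mu(u-j)}$. ∎

Now let $q_1\in I$ and $\mu=\lambda$. Let $J\sim\text{Bin}(k,q_1)$ and $J_0\sim\text{Bin}(k,q_0)$, and put

$$b_j=\frac{P(J=j)}{P(J_0\le j)}.$$

In a down-set, $N_j/\binom kj$ is nonincreasing in $j$, by double counting. Therefore

$$W(\mathcal A)\ge\frac{N_j}{\binom kj}(1+\theta_0)^kP(J_0\le j),$$

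which rearranges to $N_j2^{-\lambda j}\le2^{k\kappa}b_jW(\mathcal A)$. Take $\xi=2^{k\kappa}W(\mathcal A)/\sqrt k$ in (16), and use (13) and (15). This gives

$$g(\eta)\le\beta k\kappa+\log\Big[k^{-\beta/2}+k^{\eta/2}\sup_u\sum_{j\le u}b_j2^{-\eta\lambda(u-j)}\Big]. \tag{17}$$

We claim that, for some $c>0$, uniformly in $j$ and $q_1\in I$,

$$b_j\le(1+o(1))P(J=j)+2^{-ck}. \tag{18}$$

This is immediate for $\epsilon=0$. Otherwise choose $q'>q_0$ so close to $q_0$ that $D_b(q'\|q_1)-D_b(q'\|q_0)\ge c$ throughout $I$. For $j\ge kq'$, the denominator of $b_j$ tends to one. For $j<kq'$, we have $b_j\le P(J=j)/P(J_0=j)$. This ratio increases with $j$, so it is at most $2^{-ck}$.

*Part (a).* By (18), $b_j=O(k^{-1/2})$. Since $1-2^{-\eta\lambda}\ge\eta(1-2^{-\lambda})$, summing the geometric series in (17) gives

$$g(\eta)\le\beta k\kappa-\frac\beta2\log k-\log\eta+O(1),$$

uniformly in $\eta$. Then (14) yields

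$$L_k\ge\tfrac12\log k+\log\big(\eta(1-\eta)\big)-\lambda\eta\delta-O(1).$$

Choose $\eta=1/(2+\delta)$, and recall that $L_k\ge0$.

*Part (b).* Let $s$ minimize $\Omega(\cdot,t)$. Its derivative at zero is negative, so $s>0$. Choose $\eta$ so that $2^{-\eta\lambda}=e^{-s/\sigma}$, where $\sigma^2=kq_1(1-q_1)$. Then $k^{\eta/2}\to1$ and $\lambda\eta\delta=st\log e$.

The function $j\mapsto2^{-\eta\lambda(u-j)}1\{j\le u\}$ has total variation at most 2. By (18) and the central limit theorem, the supremum in (17) is therefore at most

$$\sup_y e^{-sy}\Omega(s,y)+o(1).$$

The function $y\mapsto e^{-sy}\Omega(s,y)$ is log-concave. Integration by parts turns the condition $\partial_s\Omega(s,t)=0$ into $e^{st}\varphi(t)=s\Omega(s,t)$, which says that this function is stationary at $y=t$. So its maximum is at $t$.

Lemma 2 gives $g(1-\eta)\le\eta k\kappa$. Substitution in (14) now gives $\liminf L_k\ge-\log\Omega(s,t)=\psi(t)$. ∎

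## Appendix C. Proof of the Converse Part of Theorem 3

The case $q_1>q_0$ is contained in Theorem 4(a). Let $q_1=q_2\le q_0$. Then $\epsilon>0$, $\lambda=\lambda(q_0)$, $C=\lambda q_1$, and

$$H_b(x)-\lambda x=H_b(\epsilon)-D_b(x\|q_0).$$

We first prove a stability version of Lemma 2.

**Lemma 5.** *There is $p\in(0,q_0)$ with the following property. Put $\lambda_1=(H_b(p)-H_b(\epsilon))/p$, which is less than $\lambda$, and*

$$\chi(x)=\begin{cases}(\lambda-\lambda_1)x,&x\le p,\\ D_b(x\|q_0),&x>p.\end{cases}$$

*Take a monotone pair and any random vector $X\in\mathcal A_V$, and let $\pi_i=P(X_i=1|V,X_{i+1},\dots,X_k)$. Then*

$$\Gamma\ge H(X|V)-\lambda E|X|+E\sum_i\chi(\pi_i). \tag{19}$$

*Proof.* We claim that, for $p$ close enough to $q_0$, any two bits $A,V$ with $d=P(A\ne V)\le p$ satisfy

$$H(A)-H(V\oplus Z)\le\lambda_1d. \tag{20}$$

Let $b=\min_vP(V=v)$ and $b*\epsilon=b(1-\epsilon)+(1-b)\epsilon$. It suffices to show that

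$$u(b)=\max_{0\le d\le p}\big[\bar H(b+d)-\lambda_1d\big]-H_b(b*\epsilon)\le0.$$

Define $p'$ by $H_b'(p')=\lambda_1$. Then $p'\downarrow q_0$ as $p\uparrow q_0$, and the maximum is attained at $d=\min\{p,[p'-b]^+\}$. There are three ranges.

- For $b\ge p'$, we have $u(b)=H_b(b)-H_b(b*\epsilon)\le0$.
- On $[0,p'-p]$, we have $u(0)=0$ and $u'(b)=H_b'(b+p)-\frac{d}{db}H_b(b*\epsilon)$. By concavity, the slope of $H_b(b*\epsilon)$ at zero is at least $[H_b(q_0*\epsilon)-H_b(\epsilon)]/q_0>\lambda$. So $u'<0$ on this interval when $p$ is close to $q_0$.
- On $[p'-p,p']$, the function $u$ is convex, and it is nonpositive at both ends.

This proves (20).

Form $X'\le X$ by keeping a one at position $i$ with probability $\min\{1,p/\pi_i\}$, independently given $(V,X)$. Given $V$ and the later coordinates of $X$ and $X'$, the bit $X_i'$ has mean $\pi_i'=\min\{\pi_i,p\}$. Hence $H(X'|V)\ge E\sum_iH_b(\pi_i')$. Also, $V\oplus X'$ determines $V$, because the cells are down-sets.

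Apply (11) to the pair $(V\oplus X',V)$. There $P(X_i'=1|O_i)\le p$, so (20) applies to every term. We obtain

$$\Gamma\ge E\sum_i\big[H_b(\pi_i')-\lambda_1\pi_i'\big].$$

Subtracting $H(X|V)-\lambda E|X|=E\sum_i[H_b(\pi_i)-\lambda\pi_i]$ gives (19). ∎

The next lemma uses a random ordering of the elements of a set, as in entropy proofs of Kruskal–Katona inequalities [18].

**Lemma 6.** *Let $\mathcal A$ be a down-set, and let $X$ be uniform on its vectors of weight $j\ge k/\log k$. Put $\pi_i=P(X_i=1|X_{i+1},\dots,X_k)$, and suppose that $E\sum_i\chi(\pi_i)\le q_0^{-1}\log^2k$. Then, with constants depending only on $\epsilon$,*

$$j\le kq_0+O(\sqrt k\log k),\qquad \log W(\mathcal A)\ge\log N_j-\lambda j+\tfrac12\log k-O(\log\log k).$$

*Proof.* Let $k$ be large. The hypothesis, Pinsker's inequality and Cauchy–Schwarz give

$$E\sum_{i:\pi_i\le p}\pi_i=O(\log^2k),\qquad E\sum_{i:\pi_i>p}|\pi_i-q_0|=O(\sqrt k\log k). \tag{21}$$

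Since $j=E\sum_i\pi_i$, the first assertion follows.

Delete each one of $X$ independently with probability $\nu=(\log k)/\sqrt k$, and call the result $\tilde X$. By conditioning and concavity,

$$H(\tilde X)\ge E\sum_iH_b((1-\nu)\pi_i)\ge H(X)-\nu E\sum_i\pi_iH_b'((1-\nu)\pi_i).$$

If $\pi_i>p$, the derivative is at most $\lambda+O(\nu+|\pi_i-q_0|)$. If $\pi_i\le p$, the summand is at most $\pi_i\log(2/\pi_i)\le\pi_i\log(2k^2)+O(1/k)$. So (21) gives

$$H(\tilde X)\ge H(X)-\lambda\nu j-O(\log^2k). \tag{22}$$

List the ones of $X$ in uniformly random order $e_1,\dots,e_j$, and put $h(i)=H(e_1,\dots,e_i)$. By exchangeability, $h$ is concave, with increments in $[0,\log k]$. The set $\{e_1,\dots,e_i\}$ lies in $\mathcal A$ and has entropy $h(i)-\log i!$.

The vector $\tilde X$ has the law of this set with $i=j-B$, where $B\sim\text{Bin}(j,\nu)$ is independent of the list. Thus

$$H(\tilde X)-H(X)\le\log(k+1)+\nu j\log j-E[h(j)-h(j-B)].$$

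Together with (22), this gives

$$E[h(j)-h(j-B)]\le\nu j(\lambda+\log j)+O(\log^2k). \tag{23}$$

Let $1\le t\le\sqrt k/\log^2k$ and $a_t=[h(j)-h(j-t)]/t\le\log k$. Concavity gives $h(j)-h(j-B)\ge Ba_t$ whenever $B\ge t$. Since $\nu j\ge\sqrt k\ge2t$, Chebyshev's inequality gives $E[B\,1\{B<t\}]\le2$. So (23) implies

$$ta_t\le t(\lambda+\log j)+O(1).$$

Using $t^2/j=O(1)$, we obtain

$$\log N_{j-t}\ge h(j-t)-\log(j-t)!=\log N_j+\log\frac{j!}{(j-t)!}-ta_t\ge\log N_j-\lambda t-O(1).$$

Each of these $\lfloor\sqrt k/\log^2k\rfloor$ levels therefore contributes at least a constant times $N_j2^{-\lambda j}$ to $W(\mathcal A)$. ∎

To finish the converse, apply Lemma 4 with

$$\eta=\tfrac12,\qquad \mu=\lambda-\frac{\log k}{2kq_0}.$$

Take a monotone pair attaining the maximum in (15). In each cell, let $j$ maximize $N_j2^{-\mu j}$, and let $\xi$ be that maximum. Then (15) and (16) give

$$2g(1/2)\le E\Big[\log N_j-\lambda j+\frac{j\log k}{2kq_0}\Big]-\Gamma+O(1). \tag{24}$$

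For each cell define two nonnegative numbers,

$$\Lambda=E\sum_i\chi(\pi_i),\qquad \Lambda'=\log W(\mathcal A)-\log N_j+\lambda j,$$

where $\Lambda$ refers to the uniform law on level $j$. By (19) and (13), the quantity $\Gamma-E[\log N_j-\lambda j]$ is at least $E\Lambda$ and at least $E\Lambda'$. We claim that every cell satisfies

$$\frac{\Lambda}{\log k}+\Big(1-\frac1{\log k}\Big)\Lambda'\ge\frac{j\log k}{2kq_0}-O(\log\log k).$$

This is immediate if $j<k/\log k$ or $\Lambda>q_0^{-1}\log^2k$. In the remaining case it follows from Lemma 6.

Hence (24) gives $g(1/2)\le O(\log\log k)$. By (14),

$$kR^{(k)}\le\mu kq_1+O(\log\log k)=kC-\frac\tau2\log k+O(\log\log k).\qquad∎$$

## Appendix D. Proof of the Converse Part of Theorem 5

Fix a small $\gamma>0$, with $q_2+\gamma<1/2$. For a strategy, let $\ell=k\kappa+\lambda d_1-\Phi\ge0$. In an optimal mixture the average of $\ell$ is at most $L_k$. By Markov's inequality, the strategies with $d_2\le k(q_2+\gamma)$ have total probability at least $\gamma$. One of them therefore has $\ell\le L_k/\gamma$, which is at most 1 for large $k$ by the direct part.

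By Lemma 3 with $N=V_2\oplus Z$, we may make $(A_1,V_1)$ monotone without increasing $\ell$ or changing $d_2$.

The last two brackets of (8), and Lemma 2 for user 2 with $p=q_2+\gamma$, give

$$H(V_1\oplus Z)\ge H(V_2\oplus Z)+k-H(A_2)-\ell\ge k\big[1-H_b(q_2+\gamma)+H_b(\epsilon)\big]-\ell.$$

Since $H(V_1\oplus Z)\le H(V_1)+kH_b(\epsilon)$,

$$H(V_1)\ge k[1-H_b(q_2+\gamma)]-1. \tag{25}$$

Let $Q$ and $Q_0$ be the i.i.d. Bernoulli laws with parameters $q_1$ and $q_0$. The first bracket of (8), together with (12), (13) and the Gibbs inequality, gives

$$\ell\ge E\big[\log Q_0(\mathcal A_{V_1})-\log Q(\mathcal A_{V_1})\big].$$

We use the following standard fact [19, Theorem 2.38]. For a nonempty increasing event in finitely many i.i.d. Bernoulli$(p)$ variables, $\log P_p(\text{event})/\log p$ is nonincreasing in $p$. Applied to the zeros of a vector, it gives $Q_0(\mathcal A)\ge Q(\mathcal A)^\rho$ for every nonempty down-set, where

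$$\rho=\frac{\log(1-q_0)}{\log(1-q_1)}<1.$$

For $q_0=0$ this inequality is trivial. Consequently,

$$\ell\ge(1-\rho)\,E\big[1-Q(\mathcal A_{V_1})\big].$$

Let $\mathcal G$ be the set of values $v$ of $V_1$ with $1-Q(\mathcal A_v)\le\ell/(\gamma(1-\rho))$. Then $P(V_1\in\mathcal G)\ge1-\gamma$, so $H(V_1)\le1+\log\#\mathcal G+\gamma k$. By (25), the code $\mathcal G$ has rate at least $1-H_b(q_2+\gamma)-2\gamma$ for large $k$.

The sets $v\oplus\mathcal A_v$ are disjoint, so they are decoding regions for $\mathcal G$ on the binary symmetric channel. Hence

$$L_k\ge\gamma^2(1-\rho)\,P^*\big(k,\,1-H_b(q_2+\gamma)-2\gamma\big).$$

Taking exponents and letting $\gamma\to0$ completes the proof. ∎
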